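\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{The Hilbert basis theorem for coherent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

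\subjclass[2020]{Primary 16P70; Secondary 13B25, 16S34, 16E50, 19D35}

\keywords{coherent ring, stably coherent ring, polynomial ring, syzygy, group algebra, negative $K$-theory}

\begin{abstract}
The polynomial ring over a coherent ring need not be coherent, and the classical positive results require strong homological or structural assumptions. We prove that a countably generated coherent algebra over an uncountable field, commutative or not, has coherent polynomial rings in any number of variables. Over every countable field this fails, already for an algebra with two generators. We also show that if the complex group algebra of a group $H$ is coherent, then so is that of $H\times\Z$, and that countably generated regular coherent $\C$-algebras have no negative $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $A$ be an associative $k$-algebra with unit, and let $A[x_1,\ldots,x_n]$ be the polynomial ring over $A$ in $n$ central variables. The ring $A$ is (left) \emph{coherent} if its finitely generated left ideals are finitely presented, or equivalently, if the syzygies of every matrix over $A$ form a finitely generated module \cite{Chase}.

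Coherence is exactly what makes the finitely presented modules an abelian category, and it replaces the Noetherian condition in many places where the latter fails. It is the hypothesis in Waldhausen's work on the $K$-theory of generalized free products \cite{Wal}, and its graded form is used to define noncommutative projective schemes \cite{Pol, Pio}. In group theory, Jaikin-Zapirain and Linton \cite{JL} recently showed that in characteristic zero the group algebra of a one-relator group is coherent.

The main drawback of the notion is the absence of a Hilbert basis theorem. Soublin \cite{Sou} found a commutative coherent ring, an infinite product of power series rings, whose polynomial ring is not coherent, and Alfonsi \cite{Alf} gave an example which is a domain. This leads to the following terminology.

\begin{definition}
A ring $A$ is \emph{stably coherent} if $A[x_1,\ldots,x_n]$ is coherent for every $n\ge 0$. It is \emph{regular coherent} if it is coherent and every finitely presented $A$-module has finite projective dimension.
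\end{definition}

Stable coherence is known for commutative semihereditary rings, and in particular for valuation rings, see \cite{RG} and \cite[Chapter 7]{Glaz}. Greenberg and Vasconcelos \cite{GV} proved it for commutative coherent rings of global dimension two. Among noncommutative rings, it holds for von Neumann regular rings of finite index \cite{Car}, and for free algebras and related constructions \cite{Ger, Ab, BZ}. Each of these results depends on the special structure of the rings in question.

For a general finitely generated algebra, and even for a group algebra, the problem has to our knowledge remained open. Jaikin-Zapirain, Linton and S\'anchez-Peralta \cite[Conjecture 2]{JLS} conjecture that $\Q[H\times\Z]$ is coherent whenever $\Q[H]$ is. The same difficulty appears in $K$-theory. The vanishing theorem of Antieau, Gepner and Heller \cite[\S 3.5]{AGH} for the negative $K$-groups of a regular coherent ring takes the coherence of its polynomial rings as a hypothesis, and Bartels and L\"uck \cite{BL} raise the question of whether regular coherence passes to Laurent polynomial rings. We therefore consider the following problem.

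\begin{question}\label{q:main}
Let $A$ be a finitely or countably generated coherent $k$-algebra. Is $A[x]$ coherent? Is $A$ stably coherent?
\end{question}

The answer turns out to depend only on the cardinality of the ground field.

\medskip

\noindent{\bf Theorem:} For a field $k$, the following are equivalent.
\begin{enumerate}
\item The field $k$ is uncountable.
\item Every countably generated coherent $k$-algebra is stably coherent.
\item For every coherent $k$-algebra $A$ with two generators, $A[x]$ is coherent.
\end{enumerate}

\medskip

In \S 2 we filter the syzygies of a matrix over $A[x]$ by their degree, and show that they are finitely generated as soon as one element $x-c$ acts injectively on the cokernel. In \S 3 we find such an element and deduce that (1) implies (2), in a form which also covers algebras over many Noetherian and valuation rings. The same method gives the following.

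\medskip

\noindent{\bf Theorem:} Let $k$ be an uncountable field.
\begin{enumerate}
\item If $H$ is a group and $k[H]$ is coherent, then $L[H\times\Z^n]$ is coherent for every $n$ and every field $L$ of the same characteristic as $k$.
\item If $A$ is a countably generated regular coherent $k$-algebra, then all polynomial and Laurent polynomial rings over $A$ are regular coherent, and $K_i(A)=0$ for all $i<0$.
\end{enumerate}

\medskip

The first part proves the conjecture of \cite{JLS} with $\R$ or $\C$ in place of $\Q$. We do not prove it for $\Q$ itself; Remark~\ref{rk:Q} says exactly what remains. In \S 4 we complete the proof of the first theorem, by constructing over each countable field a semihereditary algebra with two generators whose polynomial ring is not coherent.

\section{Syzygies of polynomial matrices and a first criterion}\label{sec:prelim}

We start by fixing notation and listing some standard permanence properties of coherence. We then prove the criterion on which all our positive results rest, and apply it to field extensions and to group algebras.

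\subsection{Notation and standard facts}
Modules are left modules, and coherent means left coherent. Finite sets count as countable. Elements of a free module $B^m$ over a ring $B$ are written as rows, and for an $m\times n$ matrix $\Phi$ over $B$ we set
\[
\Syz(\Phi)=\{v\in B^m \mid v\Phi=0\},\qquad \coker\Phi=B^n/B^m\Phi .
\]

\begin{lem}\label{lem:basic}
Let $B$ be a ring.
\begin{enumerate}
\item If $B$ is coherent, then so is its localization at any multiplicative set of central elements.
\item If $B$ is coherent and $b_1,\ldots,b_s$ are central, then $B/(b_1,\ldots,b_s)$ is coherent.
\item If $B$ is a directed union of coherent subrings, over each of which it is flat as a right module, then $B$ is coherent.
\item Suppose that $B$ is faithfully flat as a right module over a subring $B_0$, and let $\Phi$ be a matrix over $B_0$. If the syzygy module of $\Phi$ over $B$ is finitely generated, then so is its syzygy module over $B_0$. In particular, $B_0$ is coherent if $B$ is.
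\end{enumerate}
\end{lem}

\begin{proof}
Syzygies commute with flat base change. This gives (1) after clearing denominators, and (3) because a matrix has finitely many entries. It also gives (4), since finite generation descends along faithfully flat extensions. For (2), lift the given $m\times n$ matrix to a matrix $\Phi$ over $B$ and append the rows of $b_1\Id_n,\ldots,b_s\Id_n$. The syzygies of the enlarged matrix map onto those of the given one by projection to the first $m$ coordinates.
\end{proof}

\subsection{Evaluation at a central element}
Let $A$ be a coherent ring and let $\Phi$ be an $m\times n$ matrix over $A[x]$, with entries of degree at most $d$. We write $K=\Syz(\Phi)$, and we let $K_j\subset K$ be the set of syzygies whose entries have degree at most $j$. Comparing coefficients gives an exact sequence of $A$-modules
\begin{equation}\label{eq:slice}
0\longrightarrow K_j\longrightarrow A^{m(j+1)}\longrightarrow A^{n(j+d+1)} .
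\end{equation}
Thus every $K_j$ is a finitely presented $A$-module, and $K$ is finitely generated over $A[x]$ if and only if it is generated by some $K_j$. The next result is a variant of the familiar technique of lifting syzygies from a hyperplane section.

\begin{prop}\label{prop:key}
Let $A$ be a coherent ring and $\Phi$ a matrix over $A[x]$. Suppose that $x-c$ acts injectively on $\coker\Phi$ for some central element $c\in A$. Then $\Syz(\Phi)$ is a finitely generated $A[x]$-module.
\end{prop}

\begin{proof}
Since $c$ is central, evaluation at $c$ is a ring homomorphism $A[x]\to A$ with kernel $(x-c)A[x]$. We claim that the induced $A$-linear map
\[
K\longrightarrow \Syz(\Phi(c)),\qquad \sigma\longmapsto\sigma(c),
\]
is onto. Let $v\in A^m$ satisfy $v\Phi(c)=0$. Then $v\Phi=(x-c)w$ for some $w\in A[x]^n$. The class of $w$ in $\coker\Phi$ is killed by $x-c$, so $w=v'\Phi$ for some $v'\in A[x]^m$. Now $v-(x-c)v'$ lies in $K$ and has value $v$ at $c$, which proves the claim.

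As $A$ is coherent, $\Syz(\Phi(c))$ is finitely generated. Hence there are an integer $N$ and syzygies $\sigma_1,\ldots,\sigma_s\in K_N$ whose values at $c$ generate it. Let $\sigma\in K_j$ with $j>N$, and choose $a_i\in A$ with $\sigma(c)=\sum a_i\sigma_i(c)$. Then
\[
\sigma-\sum_i a_i\sigma_i=(x-c)\tau
\]
for some $\tau\in A[x]^m$ of degree at most $j-1$. Since $x-c$ is monic, $(x-c)\tau\Phi=0$ forces $\tau\Phi=0$. Therefore
\[
K_j\subset K_N+(x-c)K_{j-1}\qquad\text{for all } j>N .
\]
By induction on $j$, the module $K$ is generated by $K_N$, and we conclude by \eqref{eq:slice}.
\end{proof}

\subsection{Field extensions and group algebras}
The hypothesis of Proposition~\ref{prop:key} always holds when $c$ is a new indeterminate. This gives the following criterion. For commutative rings, compare Glaz's study \cite{Glaz2} of the coherence of the localizations $A\langle x\rangle$ and $A(x)$ of $A[x]$.

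\begin{thm}\label{thm:generic}
Let $k$ be any field and $A$ any $k$-algebra. Then $A[x_1,\ldots,x_n]$ is coherent if and only if $A\otimes_k k(t_1,\ldots,t_n)$ is coherent.
\end{thm}

\begin{proof}
The second ring is a central localization of the first, so one implication follows from Lemma~\ref{lem:basic}(1).

For the converse, suppose first that $n=1$, and set $B=A\otimes_k k(t)$. Let $\Phi$ be a matrix over $A[x]$ with cokernel $M$. Its cokernel over $B[x]$ is $M\otimes_k k(t)$. Looking at leading coefficients in $t$ shows that $x-t$ acts injectively on $M\otimes_k k[t]$, hence also on the localization $M\otimes_k k(t)$. By Proposition~\ref{prop:key}, applied to the coherent ring $B$ with $c=t$, the syzygies of $\Phi$ over $B[x]$ are finitely generated. By Lemma~\ref{lem:basic}(4), so are its syzygies over $A[x]$.

For $n>1$, put $k'=k(t_1,\ldots,t_{n-1})$. The case of one variable, applied to the $k'$-algebra $A\otimes_k k'$, shows that $(A\otimes_k k')[x_n]=A[x_n]\otimes_k k'$ is coherent. Now apply the induction hypothesis to $A[x_n]$.
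\end{proof}

\begin{cor}\label{cor:geom}
For a $k$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is stably coherent.
\item $A\otimes_k B$ is stably coherent whenever $B$ is a finitely generated commutative $k$-algebra or a field extension of $k$.
\item $A\otimes_k L$ is coherent for some field $L$ of infinite transcendence degree over $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1). Polynomial rings over $A$ are again stably coherent, so for (2) it is enough to show that $A\otimes_k B$ is coherent. For finitely generated algebras $B$ this follows from Lemma~\ref{lem:basic}(2). Part (1) of that lemma extends it to finitely generated fields, and part (3) to all fields. Clearly (2) implies (3). If (3) holds, then $L$ contains $k(t_1,\ldots,t_n)$ for every $n$, and (1) follows from Lemma~\ref{lem:basic}(4) and Theorem~\ref{thm:generic}.
\end{proof}

This already answers Question~\ref{q:main} for algebras defined over a small enough subfield. Every uncountable field satisfies the hypothesis of the next statement.

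\begin{cor}\label{cor:groups}
Let $k$ be a field of infinite transcendence degree over its prime field.
\begin{enumerate}
\item Every finitely presented coherent $k$-algebra is stably coherent.
\item Let $H$ be a group such that $k[H]$ is coherent, and let $L$ be a field of the same characteristic as $k$. Then $L[H]$ is stably coherent, and $L[H\times Z]$ is coherent for every abelian group $Z$.
\end{enumerate}
\end{cor}

\begin{proof}
A finitely presented algebra has the form $A_0\otimes_{k_0}k$, where $k_0$ is a finitely generated subfield of $k$. If it is coherent, then $A_0$ satisfies condition (3) of Corollary~\ref{cor:geom}, and condition (2) gives the first assertion.

For the second, let $k_0$ be the prime field and $A_0=k_0[H]$. In the same way, $L[H]=A_0\otimes_{k_0}L$ is stably coherent. If $Z$ is finitely generated, then $L[H\times Z]=L[H]\otimes_L L[Z]$ is coherent by Corollary~\ref{cor:geom}. The general case follows from Lemma~\ref{lem:basic}(3), since a group algebra is free over the group algebra of any subgroup.
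\end{proof}

\begin{rk}\label{rk:Q}
The ring $\Q[H\times\Z]$ is a central localization of $\Q[H][x]$, and $\Q(t)[H]$ is a central localization of $\Q[H\times\Z]$. By Theorem~\ref{thm:generic}, if one of these three rings is coherent then all are. Applying this repeatedly, together with Corollary~\ref{cor:geom}, we see that \cite[Conjecture 2]{JLS} holds for all groups if and only if the coherence of $\Q[H]$ always implies that of $\C[H]$.
\end{rk}

\section{On coherent algebras over uncountable fields}\label{sec:uncountable}

An algebra with infinitely many relations need not be defined over a small subfield, and the center of a general ring need not contain a field at all. In this section we find the element $c$ of Proposition~\ref{prop:key} inside $A$, by counting eigenspaces of $x$. Comparing the dimension of an algebra with the cardinality of its ground field is an idea of Amitsur \cite{Ami}. Bell \cite{Bell2} showed in this spirit that countably generated Noetherian algebras over uncountable algebraically closed fields stay Noetherian under field extension.

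Let $\kappa$ be an infinite cardinal. A family of submodules is \emph{independent} if its sum is direct. A module has \emph{Goldie dimension at most} $\kappa$ if every independent family of nonzero submodules has at most $\kappa$ members. We say that a ring satisfies $(G_\kappa)$ if all its cyclic modules have Goldie dimension at most $\kappa$. Left Noetherian rings and valuation rings satisfy $(G_\kappa)$ for every $\kappa$, since in their cyclic modules all such families are finite.

\begin{lem}\label{lem:goldie}
Let $C$ be a ring satisfying $(G_\kappa)$. Then every $C$-module generated by at most $\kappa$ elements has Goldie dimension at most $\kappa$. Consequently, if $C\to A$ is a ring homomorphism and $A$ is generated by at most $\kappa$ elements as a left $C$-module, then $A$ satisfies $(G_\kappa)$.
\end{lem}

\begin{proof}
Let $(T_i)_{i\in I}$ be an independent family of nonzero submodules of a $C$-module $M$, and write $T_F=\sum_{i\in F}T_i$ for $F\subset I$.

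Suppose first that $M$ has a submodule $M'$ such that $M'$ and $M/M'$ have Goldie dimension at most $\kappa$. Choose a maximal collection of pairwise disjoint finite sets $F\subset I$ with $T_F\cap M'\neq0$. These intersections are independent, so the collection has at most $\kappa$ members. Let $I'$ be the complement of its union. By maximality $T_{I'}\cap M'=0$, so $T_{I'}$ embeds in $M/M'$ and $|I'|\le\kappa$. Hence $|I|\le\kappa$. By induction on the number of generators, all finitely generated $C$-modules have Goldie dimension at most $\kappa$.

If $M$ is generated by at most $\kappa$ elements, it is the union of at most $\kappa$ finitely generated submodules. Each of these has nonzero intersection with at most $\kappa$ of the $T_i$, and each $T_i$ has nonzero intersection with one of them. So again $|I|\le\kappa$. The last assertion follows by regarding a cyclic $A$-module as a $C$-module.
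\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a coherent ring satisfying $(G_\kappa)$. Suppose that the center of $A$ contains a set $\Gamma$ with $|\Gamma|>\kappa$, such that $c-c'$ is invertible for all distinct $c,c'\in\Gamma$. Then $A$ is stably coherent.
\end{thm}

\begin{proof}
Let $\Phi$ be a matrix over $A[x]$ and let $M=\coker\Phi$. As an $A$-module $M$ is countably generated, so it has Goldie dimension at most $\kappa$ by Lemma~\ref{lem:goldie}. For $c\in\Gamma$, consider the submodule
\[
T_c=\{u\in M\mid (x-c)u=0\}.
\]
These submodules are independent. Indeed, suppose that $\sum_{c\in F}u_c=0$, where $F\subset\Gamma$ is finite and $u_c\in T_c$. Fix $c\in F$ and multiply by $\prod_{c'\in F\setminus\{c\}}(x-c')$. This gives $\prod_{c'\in F\setminus\{c\}}(c-c')\,u_c=0$, and hence $u_c=0$.

Since $|\Gamma|>\kappa$, there is an element $c\in\Gamma$ with $T_c=0$. By Proposition~\ref{prop:key}, $\Syz(\Phi)$ is finitely generated. Thus $A[x]$ is coherent. It satisfies $(G_\kappa)$ by Lemma~\ref{lem:goldie}, and its center contains $\Gamma$, so the theorem follows by induction on the number of variables.
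\end{proof}

\begin{cor}\label{cor:main}
A coherent ring $A$ is stably coherent in each of the following cases.
\begin{enumerate}
\item $A$ is an algebra over an uncountable field $k$, generated by fewer than $|k|$ elements.
\item $A$ is a countably generated algebra over a commutative Noetherian ring $C$ which contains an uncountable field.
\item $A$ is a countably generated algebra over a commutative local ring $C$ with uncountable residue field, and $C$ is Noetherian or a valuation ring.
\end{enumerate}
In the first case, $A\otimes_k L$ is coherent for every field extension $L$ of $k$.
\end{cor}

\begin{proof}
We may assume that $A\neq0$. In (1), the cardinal $\kappa=\max\{\aleph_0,\dim_kA\}$ is smaller than $|k|$, and we take $\Gamma=k$. In (2) and (3), $A$ is a countably generated $C$-module, and we take $\kappa=\aleph_0$. For $\Gamma$ we take the image in $A$ of the given subfield, respectively of a set of representatives for the residue field. In all cases $A$ satisfies $(G_\kappa)$ by Lemma~\ref{lem:goldie}, so Theorem~\ref{thm:main} applies. The last assertion follows from Corollary~\ref{cor:geom}.
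\end{proof}

\begin{ex}
We give two commutative illustrations. First, any valuation ring has a faithfully flat extension which is a valuation ring with uncountable residue field, namely its Gauss extension in uncountably many variables. So Corollary~\ref{cor:main}(3) and Lemma~\ref{lem:basic}(4) recover the classical fact that valuation rings are stably coherent.

Next, a Noetherian ring $C$ of characteristic $p$ is called $F$-coherent if its perfection $C_{\perf}$ is coherent \cite{Shi}. Suppose that $C$ is $F$-coherent, that its Frobenius map is finite, and that it contains an uncountable field. Then $C_{\perf}$ is a countably generated $C$-module, so it is stably coherent by Corollary~\ref{cor:main}(2). The ring $C[x]_{\perf}$ is the union of the subrings $C_{\perf}[x^{1/p^e}]$, and it is free over each of them. By Lemma~\ref{lem:basic}(3), $C[x]$ is $F$-coherent.
\end{ex}

We now turn to $K$-theory. We use the following result, see \cite{Swan} and also \cite{Ger, Wal}: if $B$ is regular coherent, then the natural maps
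\begin{equation}\label{eq:swan}
K_i(B)\to K_i(B[x])\quad(i\ge0),\qquad K_0(B)\to K_0(B[x,x^{-1}])
\end{equation}
are isomorphisms. The passage from stable coherence to the vanishing of negative $K$-groups is known \cite[\S 3.5]{AGH}, and we include it for completeness. What is new is that stable coherence no longer has to be assumed.

\begin{cor}\label{cor:K}
Let $A$ be a regular coherent ring as in Corollary~\ref{cor:main}, or a regular coherent group algebra over an uncountable field. Then all polynomial and Laurent polynomial rings over $A$ are regular coherent. Moreover, $K_i(A)=0$ for $i<0$, and $K_i(A)\cong K_i(A[x_1,\ldots,x_n])$ for all $i\in\Z$ and all $n$.
\end{cor}

\begin{proof}
By Corollaries~\ref{cor:main} and~\ref{cor:groups}, $A$ is stably coherent. Let $\Phi$ be a matrix over $A[x]$, and choose $N\ge1$ such that $K_N$ generates $K=\Syz(\Phi)$. We claim that the sequence
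\[
0\longrightarrow A[x]\otimes_A K_{N-1}\stackrel{\alpha}{\longrightarrow}A[x]\otimes_A K_N\longrightarrow K\longrightarrow0,
\]
where $\alpha(1\otimes\sigma)=x\otimes\sigma-1\otimes x\sigma$, is exact. It is a complex, it is exact on the right by the choice of $N$, and leading terms show that $\alpha$ is injective. Suppose that $\sum_{i=0}^jx^i\otimes\sigma_i$ maps to zero. If $j=0$, it is zero. If $j>0$, the coefficient of $x^{N+j}$ in $\sum x^i\sigma_i=0$ shows that $\sigma_j\in K_{N-1}$, and subtracting $\alpha(x^{j-1}\otimes\sigma_j)$ lowers $j$. This proves the claim.

By \eqref{eq:slice}, the $A$-modules $K_{N-1}$ and $K_N$ are finitely presented, so they have finite projective dimension. Hence $K$ and $\coker\Phi$ have finite projective dimension over $A[x]$, and $A[x]$ is regular coherent. By induction the same holds in any number of variables. A finitely presented module over a central localization is the localization of a finitely presented module, so we may also invert any of the variables.

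Let $B$ be any of the rings so obtained. By Bass's definition \cite{Bass}, for $i\le0$ the group $K_{i-1}(B)$ is the cokernel of
\[
K_i(B[x])\oplus K_i(B[x^{-1}])\longrightarrow K_i(B[x,x^{-1}]).
\]
Thus \eqref{eq:swan} gives $K_{-1}(B)=0$ for all such $B$, and descending induction gives $K_i(B)=0$ for all $i<0$. Together with the first isomorphism in \eqref{eq:swan}, this proves the remaining assertions.
\end{proof}

For example, the negative $K$-groups of $\C[H]$ vanish whenever $\C[H]$ is coherent and $H$ has finite cohomological dimension over $\Q$. So do those of every countably generated semihereditary $\C$-algebra.

\section{Counterexamples with two generators over countable fields}\label{sec:countable}

We show in this section that the restriction on the ground field cannot be removed, even for finitely generated algebras with very good homological properties. Recall that a ring is left \emph{semihereditary} if its finitely generated left ideals are projective. Such a ring is regular coherent.

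\begin{thm}\label{thm:counter}
Let $k$ be a countable field. There is a $k$-algebra $A$ with two generators which is left and right semihereditary, and such that neither $A[x]$ nor $A[x,x^{-1}]$ is left coherent.
\end{thm}

We first construct an example of small cardinality which is not finitely generated. As in Soublin's example, we place syzygies of unbounded degree in the factors of an infinite product; here they come from Kronecker's singular pencils. A ring $R$ is \emph{von Neumann regular} if for every $a\in R$ there is $b\in R$ with $aba=a$. Over such a ring, finitely generated submodules of finite free modules are direct summands, on either side. In particular $R$ is coherent.

\begin{prop}\label{prop:regular}
For every field $k$ there is a von Neumann regular $k$-algebra $R$ of cardinality at most $\max\{|k|,\aleph_0\}$ such that $R[x]$ is not coherent.
\end{prop}

\begin{proof}
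For $n\ge1$, define $\alpha_n,\beta_n\in M_n(k)$ by their action on rows:
\[
(v_1,\ldots,v_n)\alpha_n=(v_1,\ldots,v_{n-1},0),\qquad
(v_1,\ldots,v_n)\beta_n=(v_2,\ldots,v_n,0).
\]
A row $v\in k[x]^n$ is killed by $x\alpha_n-\beta_n$ if and only if $v_{i+1}=xv_i$ for all $i<n$, that is, if and only if $v$ is a multiple of
\begin{equation}\label{eq:kron}
(1,x,\ldots,x^{n-1}).
\end{equation}
The product $P=\prod_{n\ge1}M_n(k)$ is von Neumann regular. Let $R_0\subset P$ be the subalgebra generated by $\bigoplus_nM_n(k)$ and by the elements $\alpha=(\alpha_n)$ and $\beta=(\beta_n)$. Given $R_i$, choose for each $a\in R_i$ an element $b\in P$ with $aba=a$, and let $R_{i+1}$ be generated by $R_i$ and these elements. Then $R=\bigcup_iR_i$ is von Neumann regular and has the required cardinality.

Consider the left annihilator of $\theta=x\alpha-\beta$ in $R[x]$. For each $n$ it contains an element with nonzero $n$-th component, namely the matrix in $M_n(k)[x]$ all of whose rows equal \eqref{eq:kron}. But if one of its elements has degree at most $N$, then by \eqref{eq:kron} its $n$-th component vanishes for all $n>N+1$. Hence this annihilator is not finitely generated.
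\end{proof}

\begin{rk}
For uncountable $k$, Proposition~\ref{prop:regular} shows that the words ``fewer than $|k|$'' in Corollary~\ref{cor:main}(1) cannot be replaced by ``at most $|k|$''.
\end{rk}

To obtain a finitely generated example, we realize $R$ as a corner $eAe$ of an algebra with two generators. Constructions of this kind are well known in the study of the growth of algebras, see \cite{Bell1}. The work lies in making one that preserves coherence.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $R$ and $\theta\in R[x]$ be as in the proof of Proposition~\ref{prop:regular}, so that $R$ is countable. Choose a sequence $r_0,r_1,r_2,\ldots$ in which every element of $R$ occurs, with $r_0=1$, and with the following property: for every $J\ge1$ there is $N\ge J$ such that
\begin{equation}\label{eq:block}
r_N=1\quad\text{and}\quad r_{N+h}=0\ \text{ for }\ 0<|h|<J .
\end{equation}
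This is arranged by inserting longer and longer blocks $0,\ldots,0,1,0,\ldots,0$ between the terms of an enumeration of $R$.

\medskip

\noindent\emph{The algebra.} Let $V=R[z]$, regarded as a left $R$-module. We write $R$-linear maps on the right of their arguments, with the exception of the functional
\[
\lambda\colon V\to R,\qquad \lambda\Big(\sum_i a_iz^i\Big)=\sum_i a_ir_i .
\]
Since $r_0=1$, this functional is the identity on $R\subset V$. For $u\in V^m$, define $\widehat u\colon V\to V^m$ by $v\widehat u=\lambda(v)u$. Then
\begin{equation}\label{eq:hat}
\widehat u\,\varphi=\widehat{u\varphi}\qquad\text{and}\qquad \widehat r\,\widehat u=\widehat{ru}
\end{equation}
for every $R$-linear map $\varphi\colon V^m\to V^n$ and every $r\in R$.

Let $A\subset\End_R(V)$ be the $k$-algebra generated by multiplication by $z$ and by the idempotent $e=\widehat 1$. By \eqref{eq:hat} we have $ez^iez^j=\widehat{r_iz^j}$, so $A$ contains $\widehat u$ for every $u\in V$. Let $I\subset A$ be the set of finite sums $\sum_iz^i\widehat{u_i}$ with $u_i\in V$. By \eqref{eq:hat} it is stable under multiplication by $z$ and $e$ on both sides. Hence $I$ is a two-sided ideal and $A=k[z]+I$.

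We identify an $m\times n$ matrix over $A$ with the map $V^m\to V^n$ that it defines. In particular, a row $a\in A^m$ is a map $V\to V^m$. A row in $I^m$ has the form $a=\sum_{i<J}z^i\widehat{u_i}$ with $u_i\in V^m$, and it sends $v$ to $\sum_{i<J}\lambda(vz^i)u_i$. If $N$ is as in \eqref{eq:block}, it sends $z^{N-i}$ to $u_i$. Thus the $u_i$ are determined by $a$, and
\begin{equation}\label{eq:image}
Va=\sum_{i<J}Ru_i .
\end{equation}
So the image of an element of $I$ has bounded degree in $z$, whereas that of a nonzero element of $k[z]$ does not. It follows that $A=k[z]\oplus I$, and that a row $a\in A^m$ lies in $I^m$ if and only if $Va$ has bounded degree.

\medskip

\noindent\emph{The algebra $A$ is left semihereditary.} Let $\Phi$ be an $m\times n$ matrix over $A$. It suffices to show that $\Syz(\Phi)$ is a direct summand of $A^m$, for then the image of $\Phi$ is projective. Write $\Phi=D+\Psi$, where $D$ has entries in $k[z]$ and $\Psi$ has entries in $I$. After multiplying $\Phi$ on both sides by invertible matrices over $k[z]$, we may assume that $D$ is in Smith normal form: its first $q$ diagonal entries are nonzero polynomials $f_1,\ldots,f_q$, and its other entries vanish. Let $W\subset V^m$ be the kernel of $\Phi\colon V^m\to V^n$, so that
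\begin{equation}\label{eq:syzW}
\Syz(\Phi)=\{a\in A^m\mid Va\subset W\}.
\end{equation}

Choose $J$ such that every entry of $\Psi$ has the form $\sum_{i<J}z^i\widehat{u_i}$ with $\deg u_i<J$. Let $N$ be as in \eqref{eq:block}, and put
\[
p=\sum_{i<J}z^i\,\widehat{z^{N-i}}\in I .
\]
By \eqref{eq:block} we have $\lambda(vpz^i)=\lambda(vz^i)$ for all $v\in V$ and $i<J$. Hence $(1-p)\psi=0$ for every entry $\psi$ of $\Psi$. Let $\pi$ be the diagonal $m\times m$ matrix whose first $q$ diagonal entries are $0$ and whose last $m-q$ diagonal entries are $1-p$. Then $\pi D=0$ and $\pi\Psi=0$, so $V^m\pi\subset W$.

Let $V_N\subset V$ be the module of polynomials of degree at most $N$, and let $W_N=W\cap V_N^m$. We claim that
\begin{equation}\label{eq:bounded}
W(\Id_m-\pi)\subset W_N .
\end{equation}
Indeed, an element $w=(w_1,\ldots,w_m)$ of the left hand side lies in $W$. Its last $m-q$ coordinates lie in $Vp\subset V_N$. For $i\le q$, the equation $w\Phi=0$ gives $w_if_i=-(w\Psi)_i$, which has degree less than $J$. The leading coefficient of $f_i$ is a nonzero scalar, so $\deg w_i<J\le N$. This proves \eqref{eq:bounded}.

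The module $W_N$ is the kernel of a map between finite free $R$-modules. As $R$ is von Neumann regular, there is an $R$-linear retraction $\varepsilon\colon V_N^m\to W_N$. Let $N'$ be an index given by \eqref{eq:block} with $N+1$ in place of $J$, and put
\[
p'=\sum_{j\le N}z^{N'-j}\,\widehat{z^j}\in I .
\]
Then $p'$ maps $V$ into $V_N$ and is the identity on $V_N$. Apply $p'$ to each coordinate of $V^m$, and then apply $\varepsilon$. The resulting map $\gamma\colon V^m\to W_N\subset V^m$ is a matrix over $I$: its $l$-th row is $\sum_{j\le N}z^{N'-j}\,\widehat{u_{lj}}$, where $u_{lj}$ is the image under $\varepsilon$ of $z^j$ times the $l$-th unit vector. Moreover, $\gamma$ is the identity on $W_N$. Now set
\[
\eta=\pi+(\Id_m-\pi)\gamma\in M_m(A).
\]
This matrix maps $V^m$ into $W$, and by \eqref{eq:bounded} it is the identity on $W$. So $\eta$ is idempotent, and \eqref{eq:syzW} shows that $\Syz(\Phi)=A^m\eta$ is a direct summand of $A^m$.

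\medskip

\noindent\emph{The algebra $A$ is right semihereditary.} We have seen that
\[
A=k[z]\oplus\bigoplus_{i,j\ge0}z^i\widehat R\,z^j ,
\]
where each summand $z^i\widehat Rz^j$ is a copy of $R$. By \eqref{eq:hat}, the multiplication is determined by the rule $\widehat r\,z^i\,\widehat s=\widehat{r\,r_i\,s}$ for $r,s\in R$. Hence the map which fixes $k[z]$ and sends $z^i\widehat rz^j$ to $z^j\widehat rz^i$ identifies $A^{\mathrm{op}}$ with the algebra built from $R^{\mathrm{op}}$ and the same sequence $(r_i)$. Since $R^{\mathrm{op}}$ is von Neumann regular, the previous step applies to $A^{\mathrm{op}}$.

\medskip

\noindent\emph{The ring $A[x]$ is not coherent.} Extend scalars from $k$ to $k[x]$. Then $A[x]$ acts $R[x]$-linearly on $V[x]$, and \eqref{eq:hat} and \eqref{eq:image} hold with $R[x]$, $V[x]$ and $I[x]$ in place of $R$, $V$ and $I$. Let $S\subset R[x]$ be the left annihilator of $\theta$, which is not finitely generated. Consider the $1\times2$ matrix
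\[
\Theta=\big(\,\widehat\theta,\ 1-e\,\big)
\]
over $A[x]$. An element $v\in V[x]$ is killed by $1-e$ if and only if it lies in $R[x]$, and in that case $v\widehat\theta=v\theta$. So the kernel of $\Theta$ on $V[x]$ is $S$.

Suppose that $\Syz(\Theta)$ is generated by $a_1,\ldots,a_s$. Since $a_l=a_le$, each $a_l$ lies in $I[x]$. By \eqref{eq:image}, $V[x]a_l$ is then a finitely generated $R[x]$-submodule of $S$. Let $u\in S$. By \eqref{eq:hat} we have $\widehat u\in\Syz(\Theta)$, so $\widehat u=\sum_lb_la_l$ for some $b_l\in A[x]$. Evaluating at $1\in V[x]$ gives $u\in\sum_lV[x]a_l$. Thus $S=\sum_lV[x]a_l$ is finitely generated, a contradiction.

Finally, if $A[x,x^{-1}]$ were coherent, then so would be its central localization $A\otimes_kk(x)$, and hence $A[x]$ by Theorem~\ref{thm:generic}. This completes the proof.
\end{proof}

Corollary~\ref{cor:main}(1) and Theorem~\ref{thm:counter} together prove the first theorem of the introduction. The second is contained in Corollaries~\ref{cor:groups} and~\ref{cor:K}.

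\medskip

\noindent{\bf Closing remarks and questions}: We do not know whether a \emph{finitely presented} coherent algebra over $\Q$, or over a finite field, can have a noncoherent polynomial ring. By Corollary~\ref{cor:groups}, there is no such algebra over a field of infinite transcendence degree over its prime field. Theorem~\ref{thm:counter} also shows that a proof of \cite[Conjecture 2]{JLS} with rational coefficients must use more about group algebras than finite generation and coherence. By Proposition~\ref{prop:key}, it would be enough to show that when $\Q[H]$ is coherent, no finitely presented $\Q[H][x]$-module has every rational number as an eigenvalue of $x$.

\end{document}
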